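\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{tikz}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}

\title{Dual Dedekind finiteness in the second Fraenkel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a set dually Dedekind finite if it has no non-injective surjection onto itself.
Mao and Shen showed that $\mathsf{ZF}$ is consistent with the existence of a family
$\langle A_n\rangle_{n\in\omega}$ in which each $A_n^n$ is dually Dedekind finite and no $A_n^{n+1}$ is.
We give a short proof of their theorem by exhibiting such a family in the second Fraenkel model.
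The elements of $A_n$ are finite choice functions with T-shaped domains.
\end{abstract}

\maketitle

\section{Introduction}
Dedekind's definition of finiteness~\cite{Dedekind1888} asks that every injection of a set into itself be surjective.
Exchanging the roles of injections and surjections gives the following notion, introduced by Truss~\cite{Truss1974}.

\begin{definition}
A set $X$ is \emph{dually Dedekind infinite} if some surjection $f:X\to X$ is not injective,
and \emph{dually Dedekind finite} if there is no such $f$.
\end{definition}

With the axiom of choice, only finite sets are dually Dedekind finite.
Without it, as Truss showed in~\cite[Theorem~2(iii)]{Truss1974},
a product of two dually Dedekind finite sets can be dually Dedekind infinite.
The corresponding problem for the powers of a single set was settled by Mao and Shen~\cite{Mao2025}.

\begin{theorem}[Mao and Shen]\label{main}
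If $\mathsf{ZF}$ is consistent, then so is $\mathsf{ZF}$ together with the following statement:
for some family $\langle A_n\rangle_{n\in\omega}$ of sets, every $A_n^n$ is dually Dedekind finite
and every $A_n^{n+1}$ is dually Dedekind infinite.
\end{theorem}

Their proof, the only earlier one we know of, builds a permutation model for the purpose.
Its group preserves certain functions on tuples of strings, defined by modular arithmetic,
and a case analysis is needed to show that a suitable permutation belongs to this group.
The proof also relies on a structural lemma of Truss~\cite[Lemma~8]{Truss1974},
on the fact that the product order on $\omega^d$ is a well-quasi-ordering,
and on the closure of the dually Dedekind finite sets under finite unions.

In this note we prove Theorem~\ref{main} without any of these ingredients.
The required family already exists in the second Fraenkel model, the classical model with countably many pairs of socks.
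The only permutations we apply are transpositions, and the main step is to count the full rows of a finite subset of a grid.

Three ideas come from earlier work.
From~\cite{Mao2025} we keep the plan of forming $A_n$ from $n+1$ sorts, each divided into finite levels,
so that an $n$-tuple must omit a sort. Like the permutation constructed there, our transpositions
move one sort at all high levels and the other sorts at a single level.
The non-injective surjection in Lemma~\ref{infinite} is the familiar one that shortens a finite choice function
(compare~\cite[Section~4]{Brot2021}).
The last paragraph of the proof of Lemma~\ref{finite}, where a bound on chains forces every point to be periodic,
follows Shen's argument in~\cite[Lemma~4.3]{Shen2021}.
What we add is the T-shaped domains and the count of full rows.

\section{The main construction}
We start in a model of $\mathsf{ZFA}$ (set theory with atoms) that satisfies the axiom of choice,
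and whose set of atoms is a disjoint union
\[
A=\bigcup_{p\in\omega\times\omega}P_p
\]
of two-element sets. Let $\mathcal{G}$ consist of the permutations of $A$ that map every $P_p$ onto itself.
The \emph{second Fraenkel model} $\mathcal{V}$ is the permutation model given by $\mathcal{G}$ and finite supports
(see~\cite[Chap.~4]{Jech1973}). It satisfies $\mathsf{ZFA}$ and contains the family $\langle P_p\rangle_{p\in\omega\times\omega}$.
Let $\tau_p\in\mathcal{G}$ be the transposition of the two atoms of $P_p$.
Since supports are finite, each element of $\mathcal{V}$ is moved by only finitely many of the $\tau_p$.

For finite $S\subseteq\omega\times\omega$, let $C(S)=\prod_{p\in S}P_p$ be the set of
functions $s$ with domain $S$ such that $s(p)\in P_p$ for all $p\in S$.
This set is finite and nonempty, and for $s\in C(S)$ and $p\in\omega\times\omega$,
\begin{equation}\label{swap}
\tau_ps=s\quad\text{if and only if}\quad p\notin\dom(s).
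\end{equation}

As usual, $k=\{0,\dots,k-1\}$. For $n,k\in\omega$ and $i\leqslant n$, put
\[
T_{n,i,k}=\bigl(\{i\}\times k\bigr)\cup\bigl((n+1)\times\{k\}\bigr).
\]
This is a letter T with its stem in column $i$ and its bar in row $k$ (Figure~\ref{shapes}). Define
\[
A_n=\bigcup_{i\leqslant n}\bigcup_{k\in\omega}C(T_{n,i,k}).
\]
The family $\langle A_n\rangle_{n\in\omega}$ is defined from $\langle P_p\rangle_{p\in\omega\times\omega}$
inside $\mathcal{V}$, and so belongs to~$\mathcal{V}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.35]
\foreach \col in {0,1,2}{
  \begin{scope}[shift={(6*\col,0)}]
    \fill[black!30] (\col,0) rectangle (\col+1,3);
    \fill[black!30] (0,3) rectangle (3,4);
    \draw (0,0) grid (3,4);
    \node at (1.5,-1) {$T_{2,\col,3}$};
  \end{scope}
}
\end{tikzpicture}
\caption{The case $n=2$. These three shapes together fill a rectangle, while any two shapes fill at most two rows.}
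\label{shapes}
\end{figure}

\begin{lemma}\label{infinite}
For each $n\in\omega$, the set $A_n^{n+1}$ is dually Dedekind infinite in $\mathcal{V}$.
\end{lemma}
\begin{proof}
Work in $\mathcal{V}$. Let $Q_k=(n+1)\times(k+1)$ and $B=\bigcup_{k\in\omega}C(Q_k)$.
Let $g:B\to B$ be the identity on $C(Q_0)$ and send each $s\in C(Q_{k+1})$ to $s{\upharpoonright}Q_k$.
Every member of $C(Q_k)$ extends to a member of $C(Q_{k+1})$, so $g$ is surjective.
It is not injective, since $s\in C(Q_1)$ and $s{\upharpoonright}Q_0$ have the same image.

Since $Q_k=\bigcup_{i\leqslant n}T_{n,i,k}$, each $s\in C(Q_k)$ is the union of the entries of the tuple
$\langle s{\upharpoonright}T_{n,i,k}\rangle_{i\leqslant n}$.
Sending $s$ to this tuple therefore identifies $B$ with a subset of $A_n^{n+1}$.
Extend $g$ by the identity outside this subset to obtain a non-injective surjection of $A_n^{n+1}$ onto itself.
\end{proof}

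\begin{lemma}\label{finite}
For each $n\in\omega$, the set $A_n^n$ is dually Dedekind finite in $\mathcal{V}$.
\end{lemma}
\begin{proof}
Let $f:A_n^n\to A_n^n$ be a surjection in $\mathcal{V}$, and let $E$ be the finite set $\{p\mid\tau_pf\neq f\}$.
For $x=\langle s_j\rangle_{j<n}\in A_n^n$, put
\[
D(x)=E\cup\bigcup_{j<n}\dom(s_j),\qquad
R(x)=\{k\in\omega\mid(n+1)\times\{k\}\subseteq D(x)\}.
\]
Thus $R(x)$ is the set of full rows of $D(x)$. We claim that, for every $x\in A_n^n$,
\begin{enumerate}
  \item $R(f(x))\subseteq R(x)$,
  \item $|R(x)|\leqslant|E|+n$,
  \item only finitely many $y\in A_n^n$ satisfy $R(y)=R(x)$.
\end{enumerate}

If $p\notin D(x)$, then $\tau_p$ fixes both $f$ and $x$, and hence fixes $f(x)$.
By \eqref{swap}, and since $p\notin E$, we get $p\notin D(f(x))$. So $D(f(x))\subseteq D(x)$, which gives~(1).

Write $\dom(s_j)=T_{n,i_j,k_j}$. There is an $i\leqslant n$ different from all of $i_0,\dots,i_{n-1}$,
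and $\dom(s_j)$ meets the column $\{i\}\times\omega$ only in the point $(i,k_j)$.
So $D(x)$ has at most $|E|+n$ points in this column. Every full row contains one of them, which gives~(2).

Each $k_j$ belongs to the finite set $R(x)$. Hence, once $R(x)$ is given, there are only finitely many
possibilities for each $\dom(s_j)$, and so for each $s_j$. This gives~(3).

Now let $x_0\in A_n^n$ be arbitrary. Using choice in the ground model, take a sequence $\langle x_m\rangle_{m\in\omega}$
with $f(x_{m+1})=x_m$ for all $m$; it need not belong to $\mathcal{V}$.
By~(1), $R(x_0)\subseteq R(x_1)\subseteq\cdots$, and by~(2) this chain is eventually constant.
By~(3), there are $l<m$ with $x_l=x_m$, and then
\[
x_0=f^m(x_m)=f^m(x_l)=f^{m-l}(x_0).
\]
So every point is periodic under $f$. If $f(x)=f(y)$, take a common period $d>0$ of $x$ and $y$;
then $x=f^d(x)=f^d(y)=y$. Thus $f$ is injective.
\end{proof}

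It remains to pass from $\mathsf{ZFA}$ to $\mathsf{ZF}$, which we do in the same way as~\cite{Mao2025}.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\mathscr{P}^\alpha(X)$ for the $\alpha$th stage of the cumulative hierarchy over $X$.
The Jech--Sochor theorem~\cite[Theorem~6.1]{Jech1973} provides, for every ordinal $\alpha$,
a model $\mathcal{N}$ of $\mathsf{ZF}$ and a set $\tilde{A}\in\mathcal{N}$ such that
$\mathscr{P}^\alpha(A)^{\mathcal{V}}$ is $\in$-isomorphic to $\mathscr{P}^\alpha(\tilde{A})^{\mathcal{N}}$.
Take $\alpha=\omega+\omega$. The family $\langle A_n\rangle_{n\in\omega}$, the finite powers of its members,
and all functions between these powers appear below stage $\alpha$, and the same holds for their counterparts in $\mathcal{N}$.
Hence Lemmas~\ref{infinite} and~\ref{finite} hold in $\mathcal{N}$ for the image of $\langle A_n\rangle_{n\in\omega}$.
\end{proof}

\end{document}
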